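\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sa}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\tq}{{\tilde q}}
\renewcommand{\Re}{\operatorname{Re}}
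\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Constants in Weighted Markov--Bernstein--Nikolskii Inequalities]
{Asymptotics of Sharp Constants in Pointwise and Global
Markov--Bernstein--Nikolskii Inequalities with General Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov--Bernstein--Nikolskii inequalities, sharp constants, universality,
exponential weights, entire functions of exponential type}
\subjclass[2020]{41A17, 41A44, 30D15}

\begin{abstract}
Ganzburg proved that, for smooth exponential weights $W$, the normalized sharp constant in the
inequality $|P^{(N)}(0)|\le K\|PW\|_p$ for polynomials of degree $n$ tends to the
Bernstein--Nikolskii constant for entire functions of exponential type. We show that, unless the
constants are bounded, such a limit relation holds for every weight with finite moments that is
continuous and positive at the origin. We find the normalization explicitly for a class of weights
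that includes $e^{-|x|}$. For Freud and Erd\H{o}s weights we also find the asymptotics of the sharp
constant in the global inequality $\|P^{(N)}W\|_q\le A\|PW\|_p$ for all $0<p\le q\le\iy$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
The subject of this paper is the behaviour, for large degrees, of sharp constants in weighted
inequalities of different metrics for algebraic polynomials and their derivatives.

\medskip\noindent
\textbf{Notation and Preliminaries.}
The letter $C$ stands for positive constants that may change from line to line and do not depend on
the degree, the polynomial, or the variables. We write $u\asymp v$ if $C^{-1}\le u/v\le C$, and
$u_n\sim v_n$ if $u_n/v_n\to1$. We always have $z=x+iy$, $D=d/dx$, and
$N\in\Z_+=\{0,1,\ldots\}$.

Let $\PP_n$ consist of the complex polynomials of degree at most $n$, let $B_\sa$ consist of the
entire functions of exponential type at most $\sa$, and let $\Sc_\sa$ consist of those $f\in B_\sa$
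whose restrictions to $\R$ are Schwartz functions. The quasinorm of $L_q(\R)$, $0<q\le\iy$, is
denoted by $\|\cdot\|_q$. With $\tq:=\min\{1,q\}$, it satisfies
\begin{equation}\label{tri}
\|f+g\|_q^{\tq}\le\|f\|_q^{\tq}+\|g\|_q^{\tq}.
\end{equation}
We use three classes of weights, each contained in the preceding one.

\begin{definition}\label{D1}
(a) A measurable function $W:\R\to[0,\iy)$ is \emph{$p$-admissible} if $x^kW(x)\in L_p(\R)$ for all
$k\in\Z_+$, $W$ is continuous at $0$, and $W(0)=1$.

(b) Let $W=e^{-Q}$ on $I=(-c,c)$, $0<c\le\iy$, and $W=0$ outside $I$. We write $W\in\GG$ if $Q$ is
even and continuous, $Q(0)=0$, $Q(c-)=\iy$, and $xQ'(x)$ is continuous and strictly increases to
$\iy$ on $(0,c)$.

(c) A weight $W\in\GG$ belongs to $\F(C^2)$ if $Q'$ is continuous on $I$,
$0<Q''\le C(Q')^2/Q$ on $(0,c)$, and the function $T(x):=xQ'(x)/Q(x)$ satisfies
$T(x)\ge\Lambda>1$ and $T(x)\le CT(x')$ for $0<x\le x'<c$.
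\end{definition}

The last class is the even case of a class of Levin and Lubinsky \cite{LL2001}, and it is the one
used in \cite{G2021}. It contains the Freud weights $W_\al(x):=\exp(-|x|^\al)$ with $\al>1$ and
Erd\H{o}s weights such as $\exp(1-e^{x^2})$. The class $\GG$ contains $W_\al$ for all $\al>0$.

For $W\in\GG$ and $t>0$, the Mhaskar--Rakhmanov--Saff number $a_t\in(0,c)$ is determined by
\begin{equation}\label{mrs}
t=\frac2\pi\int_0^{a_t}\frac{uQ'(u)}{\sqrt{a_t^2-u^2}}\,du .
\end{equation}
We set
\begin{equation}\label{scales}
\tau_n:=\int_1^n\frac{ds}{a_s},\qquad
\rho_t(x):=\int_{\{0<s<t:\ a_s>|x|\}}\frac{ds}{\sqrt{a_s^2-x^2}} .
\end{equation}
The function $\rho_t/\pi$ is the density of the equilibrium measure of mass $t$ in the field $Q$.
For $W\in\F(C^2)$, the normalization in \cite{G2021} is
\[
b_n:=\frac n{a_n}+\frac2\pi\int_0^1\frac{Q'(a_nu)\sqrt{1-u^2}}{u}\,du ,
\]
and we show in Lemma \ref{Lpot} that $b_n=\rho_n(0)=\tau_n+O(1)$.

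\medskip\noindent
\textbf{Markov--Bernstein--Nikolskii Type Inequalities.}
Let $0<p\le q\le\iy$ and $\g:=1/p-1/q$. With suprema taken over nonzero functions, we put
\begin{gather*}
K_{p,N,n}(W):=\sup_{P\in\PP_n}\frac{|P^{(N)}(0)|}{\|PW\|_p},\qquad
K^*_{p,N,n}(W):=\sup_{P\in\PP_n}\frac{|P^{(N)}(0)|}{\|PW\|_{L_p[-a_n,a_n]}},\\
A_{p,q,N,n}(W):=\sup_{P\in\PP_n}\frac{\|P^{(N)}W\|_q}{\|PW\|_p}.
\end{gather*}
The first two constants are of V. A. Markov type, and the third is of A. A. Markov type. Their
counterparts for entire functions are
\[
E_{p,N}:=\sup_{f\in B_1\cap L_p(\R)}\frac{|f^{(N)}(0)|}{\|f\|_p},\qquad
\E_{p,q,N}(\la,\sa):=\sa^{\g}\sup_{f\in B_1\cap L_p(\R)}\frac{\|(\sa D+\la)^Nf\|_q}{\|f\|_p},
\]
where $\la\in\R$, $\sa\ge0$, and $0^0:=1$. For $\sa>0$, a dilation shows that $\E_{p,q,N}(\la,\sa)$
is the norm of $(D+\la)^N:B_\sa\cap L_p(\R)\to L_q(\R)$. By translation invariance,
$E_{p,N}=\E_{p,\iy,N}(0,1)$. It is known that $E_{\iy,N}=1$ and $E_{2,N}=(\pi(2N+1))^{-1/2}$
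(see \cite{GT2017}).

Levin and Lubinsky \cite{LL2015} found that $E_{p,0}$ governs the $L_p$ Christoffel functions of
regular measures on the circle and on $[-1,1]$. Derivatives were treated by Ganzburg and Tikhonov
\cite{GT2017} for trigonometric polynomials and by Ganzburg \cite{G2017} for the weight $1$ on
$[-1,1]$. Our starting point is the theorem of Ganzburg \cite[Theorem 1.2]{G2021}:
\begin{equation}\label{ganz}
K_{p,N,n}(W)\sim K^*_{p,N,n}(W)\sim E_{p,N}\,b_n^{N+1/p},\qquad W\in\F(C^2).
\end{equation}
All these results impose global regularity on the weight. For $p=2$ this is unnecessary. Using
canonical systems, Eichinger, Luki\'c, and Simanek \cite{ELS} proved bulk universality of the
Christoffel--Darboux kernel of any determinate measure under a local condition that is weaker than
continuity and positivity of the density. Differentiating their limit relation gives an analogue of
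\eqref{ganz} for $K_{2,N,n}$. We know of no such result for $p\ne2$.

Less is known about $A_{p,q,N,n}$. Order estimates can be found in \cite[Ch. 10]{LL2001} and
\cite{L2007}. For the Hermite weight there is E. Schmidt's equality $A_{2,2,1,n}(W_2)=2\sqrt n$
(see \cite{MMR1994}), and exact inequalities in the uniform norm are studied in \cite{MN2006}. The
asymptotic behaviour for $W\in\F(C^2)$ is described as unknown in \cite[Remark 1.5]{G2021}.
According to the survey \cite{Go2026}, limit relations between constants of different metrics have
so far been restricted to $q=\iy$.

\medskip\noindent
\textbf{Main Results and Remarks.}
The first theorem removes all assumptions of symmetry, convexity, and smoothness from the limit
relation for $K_{p,N,n}$.

\begin{theorem}\label{T1}
Let $p\in(0,\iy]$ and let $W$ be $p$-admissible. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\sup_nK_{p,N,n}(W)<\iy$ for every $N\in\Z_+$.
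\item[(ii)] There is a sequence $\be_n=\be_n(p,W)\to\iy$ such that for every $N\in\Z_+$,
\[
\lim_{n\to\iy}\be_n^{-N-1/p}K_{p,N,n}(W)=E_{p,N}.
\]
\end{enumerate}
\end{theorem}

In the class $\GG$ we can say which case occurs and compute the scale.

\begin{theorem}\label{T2}
Let $W\in\GG$, $p\in(0,\iy]$, and $N\in\Z_+$. If
\begin{equation}\label{div}
c<\iy\qquad\text{or}\qquad\int_1^\iy Q(x)x^{-2}\,dx=\iy,
\end{equation}
then $\tau_n\to\iy$ and
\[
K_{p,N,n}(W)\sim K^*_{p,N,n}(W)\sim E_{p,N}\,\tau_n^{N+1/p}.
\]
If \eqref{div} fails, then both sequences of constants are bounded.
\end{theorem}

This theorem contains \eqref{ganz}. It also covers the borderline weight $W_1$, for which
$a_s=\pi s/2$, so that
\begin{equation}\label{W1}
K_{p,N,n}(W_1)\sim E_{p,N}\Bigl(\frac2\pi\log n\Bigr)^{N+1/p}.
\end{equation}
The third theorem answers the question left open in \cite[Remark 1.5]{G2021}.

\begin{theorem}\label{T3}
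If $W\in\F(C^2)$, $0<p\le q\le\iy$, and $N\in\Z_+$, then
\begin{equation}\label{glob}
A_{p,q,N,n}(W)\sim\max_{|x|\le a_n}\E_{p,q,N}\bigl(Q'(x),\rho_n(x)\bigr)
\asymp\Bigl(\frac{n\sqrt{T(a_n)}}{a_n}\Bigr)^{N+1/p-1/q}.
\end{equation}
\end{theorem}

For $p=q$ the answer is explicit and does not depend on $p$.

\begin{corollary}\label{C1}
If $W\in\F(C^2)$, $p\in(0,\iy]$, and $N\in\Z_+$, then
\[
A_{p,p,N,n}(W)\sim\max_{|x|\le a_n}\bigl(Q'(x)^2+\rho_n(x)^2\bigr)^{N/2}.
\]
In particular, with $a_n=\bigl(2^{\al-2}\Gamma(\al/2)^2\,n/\Gamma(\al)\bigr)^{1/\al}$,
\[
A_{p,p,N,n}(W_\al)\sim
\begin{cases}
\Bigl(\dfrac{\al n}{(\al-1)a_n}\Bigr)^N,&1<\al\le2,\\[2mm]
\bigl(\al a_n^{\al-1}\bigr)^N,&\al\ge2 .
\end{cases}
\]
\end{corollary}

\begin{remark}
After a translation and a normalization, Theorem \ref{T1} applies at any point where the weight is
continuous and positive. Comparison with \eqref{W1} shows that case (ii) occurs whenever
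$W(x)\le Ce^{-\vep|x|}$ for some $\vep>0$, however irregular $W$ may be. In general $\be_n$ is not
explicit: it is the value of the extremal problem \eqref{beta}, and we do not claim that it is
independent of $p$.
\end{remark}

\begin{remark}
For $W_\al$ and $p=q$, the maximum in \eqref{glob} is attained at the origin if $\al\le2$ and at
$\pm a_n$ if $\al\ge2$. For $p<q$ it can be attained elsewhere. For example, Plancherel's theorem
gives
\[
\E_{2,\iy,N}(\la,\sa)^2=\frac1{2\pi}\int_{-\sa}^{\sa}(\la^2+u^2)^N\,du ,
\]
and for $W_2$ we have $a_n=\sqrt n$ and $\rho_n(x)=2\sqrt{n-x^2}$. For $N=1$ the maximum is then
attained at $\pm a_n/\sqrt2$, and $A_{2,\iy,1,n}(W_2)\sim2^{1/4}K_{2,1,n}(W_2)$.
\end{remark}

Section \ref{S2} collects the lemmas, and Section \ref{S3} proves the theorems and the corollary.
The upper bounds use normal families, as in \cite{LL2015,G2017,G2021}; for Theorem \ref{T3} we
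combine them with averaging over a moving window. The lower bound in \cite{G2021} relies on an
approximation theorem for exponential weights. We use Hermite's interpolation formula instead. It
turns a single polynomial that is large on a circle into approximations to all the required entire
functions.

\section{Properties of Entire Functions, Polynomials, and Potentials}\label{S2}
\noindent
Fix $\phi\in\Sc_1$ with $|\phi|\le\phi(0)=1$ on $\R$, for instance the Fourier transform of a smooth
probability density supported in $[-1,1]$. We begin with standard facts.

\begin{lemma}\label{Lent}
(a) If $f\in B_\sa\cap L_p(\R)$, $\sa>0$, and $\la\in\R$, then
\[
\|f\|_q\le C\sa^\g\|f\|_p,\qquad \|f'+\la f\|_p\le(\la^2+\sa^2)^{1/2}\|f\|_p .
\]
(b) If $f\in\Sc_\sa$ and $k\in\Z_+$, then $|z^kf(z)|\le C(f,k)e^{\sa|y|}$ on $\CC$.\\
(c) Each $f\in B_\sa\cap L_p(\R)$, $\sa>0$, is a locally uniform limit on $\CC$ of functions
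$f_j\in\bigcup_{\sa'<\sa}\Sc_{\sa'}$ with $\limsup\|f_j\|_p\le\|f\|_p$.\\
(d) The function $\E_{p,q,N}$ is continuous on $\R\times[0,\iy)$, positively homogeneous of degree
$N+\g$, and positive for $\sa>0$. Moreover, $\E_{p,p,N}(\la,\sa)=(\la^2+\sa^2)^{N/2}$.
\end{lemma}

\begin{proof}
For (a) see \cite[Sects. 6.7 and 11.4]{B1954}; the second inequality for all $0<p<\iy$ is due to
Rahman and Schmeisser \cite{RS1990}. Part (b) is the Phragm\'en--Lindel\"of theorem applied to
$z^kf(z)$. For (c), take $f((1-2\vep)z)\phi(\vep\sa z)$ with $\vep\to0$.

By (a) and \eqref{tri}, the functions $(\la,\sa)\mapsto\|(\sa D+\la)^Nf\|_q^{\tq}$ with $f\in B_1$
and $\|f\|_p=1$ are equicontinuous on bounded sets. This gives the continuity in (d), and
homogeneity and positivity are clear. For $p=q$, the upper bound follows from (a), and the functions
$e^{i(\sa-\vep)z}\phi(\vep z)$ with $\vep\to0$ give the lower bound.
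\end{proof}

If $h$ is bounded and holomorphic in the upper or lower half-plane and $|h|$ is continuous up to
$\R$, then
\begin{equation}\label{hardy}
|h(z)|\le(\pi|y|)^{-1/p}\|h\|_p .
\end{equation}
For $p<\iy$ this holds because $|h|^p$ is majorized by its Poisson integral, and for $p=\iy$ it is
the maximum principle. Estimates of this form suffice for compactness.

\begin{lemma}\label{Lcomp}
Let $k,\sa\ge0$, and let $f_n$ be entire functions. Suppose that on each compact set, for all large $n$,
\[
|f_n(z)|\le C|y|^{-1/p}(1+|z|)^ke^{\sa|y|},\qquad y\ne0,
\]
with $C$ independent of the set. Then $\{f_n\}$ is locally bounded, and each of its locally uniform
subsequential limits satisfies $|f(z)|\le C_1(1+|z|)^ke^{\sa|y|}$.
\end{lemma}

\begin{proof}
Apply the sub-mean value inequality to $\log|f_n|$ on discs of radius $1$. The means of
$\log(1/|y|)$ over these discs are uniformly bounded above.
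\end{proof}

The next lemma is a form of Hermite's interpolation formula.

\begin{lemma}\label{Lherm}
Let $F\in\PP_n\setminus\{0\}$, and let $h$ be bounded and holomorphic in the unit disc, with
$|h|\le\eta|F|$ a.e. on the unit circle. Put $H(z):=(1-z^2)h(z)$ for $|z|<1$ and $H(z):=0$ for
$|z|>1$. Then there is $S\in\PP_n$ such that
\[
|S(z)-H(z)|\le4\eta|F(z)|\qquad\text{if }z\in\R\setminus\{\pm1\}\text{ or }|z|\le1/2 .
\]
\end{lemma}

\begin{proof}
Define the polynomial
\[
S(z):=\frac1{2\pi i}\int_{|\zeta|=1}\frac{F(\zeta)-F(z)}{\zeta-z}\,
\frac{(1-\zeta^2)h(\zeta)}{F(\zeta)}\,d\zeta .
\]
By Cauchy's formula, for $|z|\ne1$,
\[
S(z)-H(z)=-\frac{F(z)}{2\pi i}\int_{|\zeta|=1}\frac{1-\zeta^2}{\zeta-z}\,
\frac{h(\zeta)}{F(\zeta)}\,d\zeta .
\]
For the points $z$ in question, $|1-\zeta^2|=2|\Im\zeta|\le4|\zeta-z|$.
\end{proof}

Now let $W\in\GG$. Since $Q$ is bounded near $0$, the monotone function $uQ'(u)$ tends to $0$ as
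$u\to0+$. Denote by $t(a)$ the right-hand side of \eqref{mrs} with $a$ in place of $a_t$. The
substitution $u=a\sin\theta$ shows that $t(a)$ is continuous and strictly increasing, with
$t(0+)=0$. Also $t(a)\ge\frac2{\pi a}\int_0^auQ'(u)\,du\to\iy$ as $a\to c$. So $a_t$ is well defined
and increasing. Let
\[
g_s(z):=\log\Bigl|\frac{z+\sqrt{z^2-a_s^2}}{a_s}\Bigr|,\qquad U_t(z):=\int_0^tg_s(z)\,ds ,
\]
where $\sqrt{z^2-a_s^2}/z\to1$ at infinity. Thus $g_s\ge0$ is the Green function of
$\CC\setminus[-a_s,a_s]$, and
\begin{equation}\label{grad}
(\partial_x-i\partial_y)g_s(z)=(z^2-a_s^2)^{-1/2},\qquad \partial_yg_s(z)\ge0,\qquad y>0 .
\end{equation}
Part (a) of the next lemma is the even case of a representation of Buyarov and Rakhmanov
\cite{BR1999}. Part (b) is a variant of the restricted range inequalities in \cite[Ch. 4]{LL2001}.
We include the short proofs.

\begin{lemma}\label{Lpot}
Let $W\in\GG$ and $t>0$.\\
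(a) The function $U_t$ is continuous on $\CC$, and $U_t(z)=\int\log|z-u|\,d\mu_t(u)+\mathrm{const}$,
where $\mu_t$ is an absolutely continuous measure of mass $t$ on $[-a_t,a_t]$. Moreover, $U_t=Q$ on
$[-a_t,a_t]$ and $W\le e^{-U_t}$ on $\R$.\\
(b) If $P\in\PP_n$, $k\ge0$, and $t+k=n+2/p$, then
\[
\|Pe^{-U_t-kg_t}\|_p\le2^{1/p}\|PW\|_{L_p[-a_t,a_t]} .
\]
(c) Condition \eqref{div} holds if and only if $\tau_n\to\iy$. If $W\in\F(C^2)$, then
$b_n=\rho_n(0)=\tau_n+O(1)$.
\end{lemma}

\begin{proof}
(a) For $x>a_s$ we have $g_s(x)=\int_{a_s}^xxa^{-1}(x^2-a^2)^{-1/2}\,da$. By Tonelli's theorem, for
$0<x<c$,
\begin{align*}
\int_0^\iy g_s(x)\,ds&=\int_0^x\frac{x\,t(a)\,da}{a\sqrt{x^2-a^2}}\\
&=\frac2\pi\int_0^xuQ'(u)\int_u^x\frac{x\,da}{a\sqrt{(x^2-a^2)(a^2-u^2)}}\,du=Q(x),
\end{align*}
since the inner integral equals $\pi/(2u)$. This proves the last sentence of (a) and shows that
$\int_0^t\log(a_t/a_s)\,ds\le Q(a_t)$. As $0\le g_s(z)\le\log(1+2|z|/a_s)$, continuity follows by
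dominated convergence. The potential representation is obtained by integrating in $s$ the identity
\[
g_s(z)=\frac1\pi\int_{-a_s}^{a_s}\frac{\log|z-u|}{\sqrt{a_s^2-u^2}}\,du+\log\frac2{a_s}.
\]

(b) Put $z=a_t(w+1/w)/2$, $|w|\le1$. Then $g_t(z)=-\log|w|$, the function $w^nP(z)$ is a polynomial
in $w$, and $U_t(z)+t\log|w|$ is harmonic in the disc and continuous in its closure. Hence
$|P|e^{-U_t-kg_t}=|w|^{2/p}|h(w)|$, where $h$ is bounded and holomorphic, and $|h(w)|=|PW|(z)$ for
$|w|=1$. For $p=\iy$ we use the maximum principle. For $p<\iy$ we apply the Fej\'er--Riesz inequality
\[
\int_{-1}^1|h_1(w)|^p\,dw\le\frac12\int_0^{2\pi}|h_1(e^{i\theta})|^p\,d\theta,\qquad h_1\in H^p,
\]
(see \cite[Theorem 3.13]{D1970}) to $h_1=(1-w^2)^{1/p}h$. In the variable $x$ it reads
\[
\int_{|x|>a_t}|Pe^{-U_t-kg_t}|^p\,dx\le\int_{-a_t}^{a_t}|PW|^p\,dx .
\]

(c) If $c<\iy$, then $\tau_n\ge(n-1)/c$. If $c=\iy$, the equality
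$\int_0^\iy g_s(x)x^{-2}dx=\pi/(2a_s)$ gives
\[
\int_{a_1}^\iy\frac{Q(x)-U_1(x)}{x^2}\,dx=\frac\pi2\int_1^\iy\frac{ds}{a_s}.
\]
Since $U_1(x)=O(\log x)$ at infinity, the first assertion follows. If $W\in\F(C^2)$, then
$Q(x)=O(|x|^\Lambda)$ near $0$, so $\int_0^1ds/a_s=\frac2\pi\int_0^\iy U_1(x)x^{-2}dx<\iy$. Finally,
\[
\int_0^n\frac{ds}{a_s}=\frac n{a_n}+\int_0^{a_n}\frac{t(a)}{a^2}\,da
=\frac n{a_n}+\frac2\pi\int_0^{a_n}Q'(u)\frac{\sqrt{a_n^2-u^2}}{ua_n}\,du=b_n .\qedhere
\]
\end{proof}

The next lemma produces test polynomials concentrated near a given point. The index $n$ may run
through any subsequence.

\begin{lemma}\label{Lpeak}
Let $W\in\GG$, $\sa>0$, $x_n\in I$, and $r_n,\omega_n>0$ with $R_n:=r_n\omega_n\to\iy$. Let $\ell_n$
be real affine functions with $\ell_n\le Q$ on $I$. Assume that for large $n$:
\begin{enumerate}
\item[(a)] $\partial_yU_n(z)\ge\sa\omega_n$ for $|z-x_n|<r_n$, $y>0$;
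\item[(b)] the functions $(U_n-\Re\ell_n)(x_n+z/\omega_n)$ are uniformly bounded on each compact
subset of $\CC$;
\item[(c)] $U_n(x+iy)\le U_n(x)+C$ for $x\in\R$ and $y=r_nR_n^{-2}(1+|x-x_n|/r_n)^{-1}$.
\end{enumerate}
Then for each $f\in\Sc_\sa$ there are $S_n\in\PP_n$ such that
\[
\limsup_{n\to\iy}\omega_n^{1/p}\|S_nW\|_p\le\|f\|_p
\]
and $(S_ne^{-\ell_n})(x_n+z/\omega_n)\to f(z)$ locally uniformly on $\CC$.
\end{lemma}

\begin{proof}
We pass to the variable $(z-x_n)/r_n$ and drop the index $n$. Then the disc in (a) is the unit disc,
$\omega=R$, and $U$ is still the potential of a measure $\mu$ of mass $n$ plus a constant. Since
$\partial_yU/\pi$ is the Poisson integral of $\mu$, condition (a) gives $d\mu\ge(\sa R/\pi)\,dx$ on
$(-1,1)$. In particular $U=Q\ge\ell$ on $[-1,1]$, and so
\begin{equation}\label{circ}
U(\zeta)\ge\Re\ell(\zeta)+\sa R|\Im\zeta|,\qquad|\zeta|=1 .
\end{equation}

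We discretize $\mu$ in the usual way (cf. \cite{T1994}). Choose $u_j$ with
$\mu((-\iy,u_j])=j-1/2$, $1\le j\le n$. Let $F_0\in\PP_n$ have these zeros and satisfy
$|F_0(i)|=e^{U(i)}$. The function $\Delta(u):=\#\{j:u_j\le u\}-\mu((-\iy,u])$ has compact support,
and $|\Delta|\le1/2$. For $y\ne0$,
\[
\log|F_0(z)|-U(z)=-\int_\R\Delta(u)v'(u)\,du,\qquad v(u):=\log\Bigl|\frac{z-u}{i-u}\Bigr| .
\]
Here $v(\pm\iy)=0$, and $v'$ is a rational function whose numerator has degree at most two. So the
total variation of $v$ is at most $2(\sup v-\inf v)$. As $e^{v}\le1+|z-i|$ and
$e^{-v}\le1+|z-i|/|y|$, we obtain
\[
\bigl|\log|F_0(z)|-U(z)\bigr|\le\log\bigl(4(1+|z|)^2/|y|\bigr).
\]
Fix an integer $m>3+1/p$. For large $n$ at least $m$ of the $u_j$ lie in $[-1,1]$. Let $F$ be $F_0$
divided by $m$ of the corresponding factors $z-u_j$. Then
\begin{gather}
|F(\zeta)|\ge C^{-1}|\Im\zeta|\,e^{U(\zeta)},\qquad|\zeta|=1,\label{Flow}\\
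|F(z)|\le\frac{4(1+|z|)^2e^{U(z)}}{|y|\operatorname{dist}(z,[-1,1])^m},\qquad y\ne0.\label{Fup}
\end{gather}
The zeros of $F$ are real, so $|F(x+iy)|$ increases with $|y|$. We apply \eqref{Fup} first with
$y=R^{-2}(1+|x|)^{-1}$, using (c), and then with $y=X/R$ for a fixed $X\ge1$, using (b). This gives
\begin{equation}\label{Fbd}
\begin{aligned}
|F(x)|W(x)&\le CR^{2m+2}(1+|x|)^{3-m},&&x\in\R,\\
|F(z)e^{-\ell(z)}|&\le C(X)R^{m+1},&&|z|\le X/R .
\end{aligned}
\end{equation}

Let $h(z):=(1-z^2)f(Rz)e^{\ell(z)}$, and fix an integer $k>2m+2+1/p$. By Lemma \ref{Lent}(b),
\eqref{circ}, and \eqref{Flow}, we have $|h|\le CR^{-k}|F|$ on the unit circle. Take $H$ and $S$
from Lemma \ref{Lherm}. By \eqref{Fbd}, $R^{1/p}\|(S-H)W\|_p\to0$, and
$((S-H)e^{-\ell})(z/R)\to0$ locally uniformly. It remains to observe that $|H(x)|W(x)\le|f(Rx)|$
and that $(He^{-\ell})(z/R)\to f(z)$ locally uniformly.
\end{proof}

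In the rest of this section $W\in\F(C^2)$. Set
\[
d_t:=\frac{a_t}{T(a_t)},\qquad \nu_t:=\frac{t\sqrt{T(a_t)}}{a_t}=\frac t{\sqrt{a_td_t}} .
\]
We quote the following estimates from \cite[Lemmas 3.4, 3.5, and 3.11]{LL2001}. They hold uniformly
in $t>0$:
\begin{gather}
a_s\asymp a_t,\quad T(a_s)\asymp T(a_t),\quad a_t-a_s\asymp d_t(1-s/t),
\qquad t/2\le s<t,\label{LL1}\\
Q(a_t)\asymp t/\sqrt{T(a_t)};\qquad a_t/a_s\le C(t/s)^{1/\Lambda},\quad0<s\le t .\label{LL2}
\end{gather}
From \eqref{LL2} and Definition \ref{D1}(c) we get
\begin{equation}\label{nu}
\nu_td_t\asymp Q(a_t)\to\iy\quad(t\to\iy),\qquad \nu_s\le C(s/t)^{1-1/\Lambda}\nu_t\quad(s\le t).
\end{equation}
For $y\ge0$, with boundary values of the root taken from above, define
\[
G_t(z):=\int_0^t(z^2-a_s^2)^{-1/2}\,ds .
\]

\begin{lemma}\label{LG}
There is $\kappa>0$ such that for $t>0$ and $z,w$ in the closed upper half-plane,
\begin{equation}\label{hold}
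|G_t(z)|\le C\nu_t,\qquad|G_t(z)-G_t(w)|\le C\nu_t\bigl(|z-w|/d_t\bigr)^\kappa .
\end{equation}
If $s=(1-\eta)t$ with $0<\eta\le1/2$, then
\begin{equation}\label{near}
|G_t-G_s|\le C\eta^{1/2}\nu_t,\qquad\rho_t(a_s)\ge\frac{\eta^{1/2}\nu_t}C,\qquad
\int_s^tg_u(a_t)\,du\ge\frac{\eta^{3/2}\nu_td_t}C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LL1}, the image of Lebesgue measure on $[t/2,t]$ under $u\mapsto a_u$ has density at most
$Ct/d_t$. In pointwise estimates we may assume by symmetry that $x\ge0$, so that
$|z+a_u|\ge\max\{a_u,|z|\}$. Then
\[
\int_s^t\frac{du}{|z^2-a_u^2|^{1/2}}\le\frac{Ct}{d_t\sqrt{a_t}}\int_{a_s}^{a_t}\frac{da}{|x-a|^{1/2}}
\le C\eta^{1/2}\nu_t .
\]
This is the first inequality in \eqref{near}. In particular, the function
$J_t(z):=\int_{t/2}^t(z^2-a_u^2)^{-1/2}du$ is bounded by $C\nu_t$, and $J_t(x+iy)\to J_t(x)$ as
$y\to0+$ by dominated convergence. In the same way,
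\[
|J_t'(z)|\le\frac{Ct}{d_t\sqrt{a_t}}\int_\R\frac{da}{|z-a|^{3/2}}\le\frac{C\nu_t}{\sqrt{d_ty}},
\qquad y>0 .
\]
We integrate along the polygonal line with vertices $z$, $z+i|z-w|$, $w+i|z-w|$, $w$. For every
$\kappa\in(0,1/2]$ this gives
\[
|J_t(z)-J_t(w)|\le C\nu_t\min\bigl\{1,(|z-w|/d_t)^{1/2}\bigr\}\le C\nu_t(|z-w|/d_t)^\kappa .
\]
Now $G_t=\sum_{j\ge0}J_{t/2^j}$, while $\nu_{t/2^j}\le C2^{-j(1-1/\Lambda)}\nu_t$ by \eqref{nu} and
$d_{t/2^j}\ge C_1^{-j}d_t$ by \eqref{LL1}. Choosing $\kappa$ with $C_1^\kappa<2^{1-1/\Lambda}$ and
summing, we obtain \eqref{hold}.

The last two inequalities in \eqref{near} follow from \eqref{LL1} together with
$\rho_t(a_s)\ge(t-s)(a_t^2-a_s^2)^{-1/2}$ and $g_u(a_t)\ge(1-a_u/a_t)^{1/2}$.
\end{proof}

By \eqref{grad} and Lemma \ref{LG}, the equality $(\partial_x-i\partial_y)U_t=G_t$ holds up to the
boundary of the upper half-plane. Therefore
\begin{equation}\label{bv}
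G_t(x)=Q'(x)-i\rho_t(x),\qquad|x|\le a_t .
\end{equation}
We abbreviate $\E(\la-i\sa):=\E_{p,q,N}(\la,\sa)$. For real $\la$, the value $\E(\la)$ is $0$ if
$p<q$ and $|\la|^N$ if $p=q$. For $|x|>a_t$, the number $G_t(x)$ is real and
$|G_t(x)|\le G_t(a_t)$. Consequently,
\begin{equation}\label{M}
\M_t:=\max_{|x|\le a_t}\E(G_t(x))=\max_{x\in\R}\E(G_t(x))\asymp\nu_t^{N+\g}.
\end{equation}
The last relation follows from Lemma \ref{Lent}(d), \eqref{hold}, and the bound
$\rho_t(a_{t/2})\ge\nu_t/C$.

\begin{lemma}\label{Lup}
As $t\to\iy$, uniformly for polynomials $P$ of degree at most $t$,
\[
\|P^{(N)}e^{-U_t}\|_q\le(1+o(1))\,\M_t\,\|Pe^{-U_t}\|_p .
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_t$ and
\[
u_{j,\xi}(x):=\nu^{-j}(P^{(j)}e^{-U_t})\bigl((\xi+x)/\nu\bigr),\qquad\xi\in\R .
\]
Fix an integer $k>1/p$ and numbers $\vep\in(0,1)$, $X>0$, $\de>0$. Put
\[
\psi(x):=|x+i|^{-k},\qquad\phi_\vep(x):=\phi(\vep x),\qquad
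e_t:=\sup_{x\in\R}\E\bigl(G_t(x)/\nu-i\vep\bigr).
\]
By \eqref{hold} there is $C_0$, independent of $\vep,X,\de$, and $t$, that bounds
$\bigl(\binom Nj\E_{p,q,N-j}(\la,\sa+\vep)\bigr)^{\tq}$ for $1\le j\le N$ and all values
$\la-i\sa$ of $G_t/\nu$ on $\R$. We claim that for all large $t$, all $\xi$, and all $P$,
\begin{equation}\label{loc}
\|\phi_\vep u_{N,\xi}\|^{\tq}_{L_q[-X,X]}\le e_t^{\tq}\|\phi_\vep u_{0,\xi}\|_p^{\tq}
+C_0\sum_{j=1}^N\|\phi_\vep^{(j)}u_{0,\xi}\|_p^{\tq}+\de\|\psi u_{0,\xi}\|_p^{\tq}.
\end{equation}

Suppose that \eqref{loc} fails for a sequence of triples $(t,\xi,P)$ with $t\to\iy$. The function
$u_{0,\xi}$ is bounded, so we may normalize $P$ by $\|\psi u_{0,\xi}\|_p=1$. After passing to a
subsequence, $G_t(\xi/\nu)/\nu\to\la-i\sa$ with $\sa\ge0$, and
$e_t\to e_*\ge\E_{p,q,N}(\la,\sa+\vep)$. By \eqref{hold} and \eqref{nu},
\[
U_t((\xi+z)/\nu)-U_t(\xi/\nu)\to\la x+\sa|y|
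\]
locally uniformly on $\CC$. In the half-plane $\pm y>0$, the function
$|z\pm i|^{-k}(|P|e^{-U_t})((\xi+z)/\nu)$ is the modulus of a bounded holomorphic function. By
\eqref{hardy} it does not exceed $(\pi|y|)^{-1/p}$. Hence Lemma \ref{Lcomp} applies to
\[
f_t(z):=P((\xi+z)/\nu)\,e^{-U_t(\xi/\nu)-\la z}.
\]
Along a further subsequence $f_t\to f$, where $|f(z)|\le C(1+|z|)^ke^{\sa|y|}$. Then
$u_{0,\xi}\to f$ and $u_{N,\xi}\to(D+\la)^Nf$ locally uniformly on $\R$. The failure of \eqref{loc}
and Fatou's lemma give
\[
\|\phi_\vep(D+\la)^Nf\|_q^{\tq}\ge e_*^{\tq}\|\phi_\vep f\|_p^{\tq}
+C_0\sum_{j=1}^N\|\phi_\vep^{(j)}f\|_p^{\tq}+\de .
\]
On the other hand, $\phi_\vep^{(j)}f\in B_{\sa+\vep}\cap L_p(\R)$ and
\[
\phi_\vep(D+\la)^Nf=\sum_{j=0}^N(-1)^j\binom Nj(D+\la)^{N-j}\bigl(\phi_\vep^{(j)}f\bigr).
\]
By \eqref{tri} this yields the opposite inequality without the term $\de$. The contradiction proves
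\eqref{loc}.

We now take the norm of $L_{q/\tq}(d\xi)$ on both sides of \eqref{loc}. On the left we use Tonelli's
theorem. On the right we use the triangle inequality and the estimate
\[
\bigl\|\,\|\chi u_{0,\xi}\|_p\,\bigr\|_{L_q(d\xi)}\le\|\chi\|_q\|u_{0,0}\|_p .
\]
For $p<\iy$ this is Young's inequality for the convolution of $|\chi(-\cdot)|^p\in L_{q/p}$ with
$|u_{0,0}|^p\in L_1$, and for $p=\iy$ it is obvious. Since
$\|\phi_\vep^{(j)}\|_q\le C\vep\|\phi_\vep\|_q$ for $1\le j\le N$, we arrive at
\[
\bigl(\|\phi_\vep\|_{L_q[-X,X]}\|u_{N,0}\|_q\bigr)^{\tq}
\le\Bigl((e_t^{\tq}+C\vep^{\tq})\|\phi_\vep\|_q^{\tq}+\de\|\psi\|_q^{\tq}\Bigr)\|u_{0,0}\|_p^{\tq}.
\]
By Lemma \ref{Lent}(d), $e_t\to\nu^{-N-\g}\M_t$ as $\vep\to0$, uniformly in $t$. Choosing first
$\vep$ small, then $X$ large and $\de$ small, we conclude that
$\|u_{N,0}\|_q\le(\nu^{-N-\g}\M_t+o(1))\|u_{0,0}\|_p$. In view of \eqref{M}, this is the assertion.
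\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3} and Corollary \ref{C1}}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
A dilation only multiplies $\be_n$ by a constant, so we may assume that $1/2\le W\le2$ on $[-1,1]$.

\emph{Step 1: the scale.} For a real polynomial $P$ and $|z|<1$ put
\[
\Phi_P(z):=\frac2\pi\int_0^\pi\frac{z\sin\theta}{1-2z\cos\theta+z^2}\log^+|P(e^{i\theta})|\,d\theta .
\]
The kernel equals $\sum_{k\ge1}z^k\sin k\theta$. So $\Im\Phi_P$ is the Poisson integral of
$\operatorname{sgn}(\Im\zeta)\log^+|P(\zeta)|$. It is bounded, vanishes on $(-1,1)$, and is
nonnegative in the upper half-disc. The formula also shows that
\begin{equation}\label{Phi}
|\Phi_P(z)-\Phi_P'(0)z|\le C\Phi_P'(0)|z|^2,\qquad|z|\le1/2 .
\end{equation}
Define
\begin{equation}\label{beta}
\be_n:=\max_P\Phi_P'(0)=\max_P\frac2\pi\int_0^\pi\log^+|P(e^{i\theta})|\sin\theta\,d\theta ,
\end{equation}
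where $P$ runs through the compact set of real $P\in\PP_n$ with $\|PW\|_p\le1$. The sequence $\be_n$
is nondecreasing.

\emph{Step 2: the upper bound.} Let $P$ be such a polynomial. The function $Pe^{i\Phi_P}$ is bounded
and holomorphic in the upper half-disc. Its modulus is at most $1$ on the open semicircle and equals
$|P|$ on $(-1,1)$. For $p<\iy$, the maximum principle for bounded subharmonic functions gives
\[
|P(z)e^{i\Phi_P(z)}|^p\le1+\frac1\pi\int_{-1}^1\frac{y|P(u)|^p\,du}{(x-u)^2+y^2}\le1+\frac{2^p}{\pi y}.
\]
For $p=\iy$ we get $|Pe^{i\Phi_P}|\le2$. We now use symmetry and \eqref{Phi}, and split a complex
polynomial into two real ones. It follows that every $P\in\PP_n$ satisfies
\begin{equation}\label{growth}
|P(z)|\le C|y|^{-1/p}e^{\be_n(|y|+C|z|^2)}\|PW\|_p,\qquad|z|\le1/2,\quad y\ne0 .
\end{equation}

If $\be_n$ is bounded, then \eqref{growth} and the sub-mean value inequality for $\log|P|$ give
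$|P(z)|\le C\|PW\|_p$ for $|z|\le1/4$. Cauchy's estimates then yield (i).

From now on let $\be_n\to\iy$. Let $P_n$ be extremal for $K_{p,N,n}(W)$, with $\|P_nW\|_p=1$, and
put $f_n(z):=\be_n^{-1/p}P_n(z/\be_n)$. By \eqref{growth} and Lemma \ref{Lcomp}, $\{f_n\}$ is a
normal family, and each subsequential limit $f$ lies in $B_1$. As $W(x/\be_n)\to1$ locally
uniformly, $\|f\|_p\le1$. Hence
\begin{equation}\label{upper}
\limsup_{n\to\iy}\be_n^{-N-1/p}K_{p,N,n}(W)=\limsup_{n\to\iy}|f_n^{(N)}(0)|\le E_{p,N}.
\end{equation}

\emph{Step 3: the lower bound.} Let $P$ now be extremal in \eqref{beta}, and write $\Phi=\Phi_P$ and
$\be=\be_n$. The polynomial $P$ may be very small on a part of the unit circle. We remedy this by
subtracting a constant, chosen by the averaging that underlies H. Cartan's identity. For real
$\theta$ and $|\zeta|=1$ let
\[
v_\theta(\zeta):=\frac{|P(\zeta)-e^{i\theta}|}{2\max\{1,|P(\zeta)|\}}\le1 .
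\]
By Jensen's formula, the mean of $\log v_\theta(\zeta)$ over $\theta$ equals $-\log2$ for each
$\zeta$. So for some $\theta$ its mean over $\zeta$ is at least $-\log2$. Fix this $\theta$, put
$F:=P-e^{i\theta}$, and let $\Theta$ be the outer function in the unit disc with boundary modulus
$v_\theta$ and $\Theta(0)>0$. Then
\begin{equation}\label{outer}
\|FW\|_p\le C,\qquad|\Theta|\le1,\qquad\Theta(0)\ge1/2,
\end{equation}
and $|\Theta|e^{|\Im\Phi|}=|F|/2$ a.e. on the unit circle.

Fix $f\in\Sc_1\setminus\{0\}$ and an integer $m>1/p$, and consider
\[
h(z):=\frac{\Theta(z)}{\Theta(0)}\Bigl(\frac{\Phi(z)}{\be z}\Bigr)^mf(\Phi(z)),\qquad|z|<1 .
\]
This function is holomorphic because $\Phi(0)=0$. By Lemma \ref{Lent}(b),
\[
|h(z)|\le C(\be|z|)^{-m}|\Theta(z)|e^{|\Im\Phi(z)|}.
\]
Thus $h$ is bounded, and $|h|\le C\be^{-m}|F|$ a.e. on the circle. By \eqref{Phi}, \eqref{outer},
and the Schwarz lemma, $h(z/\be)\to f(z)$ locally uniformly as $n\to\iy$. Since $\Phi$ is real on
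$(-1,1)$, we also have $|h(x)|\le C(1+\be|x|)^{-m}$ there.

Take $H$ and $S\in\PP_n$ from Lemma \ref{Lherm}. The last two properties of $h$ imply
$\be^{1/p}\|HW\|_p\to\|f\|_p$, while
\[
\be^{1/p}\|(S-H)W\|_p\le C\be^{1/p-m}\|FW\|_p\to0 .
\]
Hence $\be^{1/p}\|SW\|_p\to\|f\|_p$. By \eqref{growth} and Lemma \ref{Lcomp}, the functions
$\be^{-1/p}F(z/\be)$ are locally bounded. So Lemma \ref{Lherm} also gives $S(z/\be)\to f(z)$ locally
uniformly on $\CC$, and therefore $\be^{-N}S^{(N)}(0)\to f^{(N)}(0)$. We conclude that
\[
\liminf_{n\to\iy}\be_n^{-N-1/p}K_{p,N,n}(W)\ge|f^{(N)}(0)|/\|f\|_p .
\]
By Lemma \ref{Lent}(c), the supremum of the right-hand side is $E_{p,N}$. Together with
\eqref{upper}, this proves (ii). The two cases exclude each other because $E_{p,N}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{grad}, uniformly for $s\ge1$, $|z|\le a_1/2$, and $y>0$,
\begin{equation}\label{dy}
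\partial_yg_s(z)=\Re(a_s^2-z^2)^{-1/2}=a_s^{-1}\bigl(1+O(|z|^2)\bigr).
\end{equation}
Consequently,
\begin{equation}\label{Uloc}
U_n(z)=U_1(z)+\tau_n|y|\bigl(1+O(|z|^2)\bigr),\qquad|z|\le a_1/2 .
\end{equation}
Lemma \ref{Lpot}(b) with $t=n$, estimate \eqref{hardy}, and the inequality $g_n\le g_1$ show that
for $P\in\PP_n$,
\begin{equation}\label{growth2}
|P(z)|\le C|y|^{-1/p}e^{U_n(z)+(2/p)g_1(z)}\|PW\|_{L_p[-a_n,a_n]} .
\end{equation}
We repeat Step 2 of the preceding proof with \eqref{growth2} in place of \eqref{growth}. If
\eqref{div} fails, then $\tau_n$ is bounded by Lemma \ref{Lpot}(c). The exponent in \eqref{growth2}
is then uniformly bounded near $0$, and $K_{p,N,n}\le K^*_{p,N,n}\le C$. If \eqref{div} holds, then
$\tau_n\to\iy$. Since $U_1(0)=g_1(0)=0$, the exponent at $z/\tau_n$ tends to $|y|$ locally
uniformly. As $a_n\tau_n\to\iy$, we obtain
\[
\limsup_{n\to\iy}\tau_n^{-N-1/p}K^*_{p,N,n}(W)\le E_{p,N}.
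\]

For the lower bound fix $\sa\in(0,1)$. We apply Lemma \ref{Lpeak} with $x_n=0$, $\ell_n=0$,
$\omega_n=\tau_n$, and a constant radius $r_n=r$. Condition (a) holds for small $r$ by \eqref{dy}
and \eqref{grad}, and (b) follows from \eqref{Uloc}.

To check (c), let $x\ge0$ and $y>0$. Then $|z+a_s|\ge a_s$. Also $|z-a_s|\ge a_sy/|z|$, which is the
distance from $a_s$ to the line through $0$ and $z$. So $\partial_yg_s(z)\le a_s^{-1}(|z|/y)^{1/2}$,
and by symmetry this holds for $x<0$ too. Integration gives
\[
U_n(x+iy)-U_n(x)\le U_1(x+iy)-U_1(x)+2\tau_n\sqrt{y(|x|+y)} .
\]
The function $U_1$ is uniformly continuous, since it is continuous and its gradient tends to $0$ at
infinity. Hence the right-hand side is bounded for $y=\tau_n^{-2}(r+|x|)^{-1}$, which is (c).

For each nonzero $f\in\Sc_\sa$, Lemma \ref{Lpeak} now gives
\[
\liminf_{n\to\iy}\tau_n^{-N-1/p}K_{p,N,n}(W)\ge|f^{(N)}(0)|/\|f\|_p .
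\]
Lemma \ref{Lent}(c) and the inequality $K_{p,N,n}\le K^*_{p,N,n}$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $A_n:=A_{p,q,N,n}(W)$. By \eqref{bv} and \eqref{M}, we have to show that $A_n\sim\M_n$.

\emph{Step 1: the upper bound.} Fix $\eta\in(0,1)$, and put $t=(1+\eta)n$ and $s=n+2/p$. On
$[-a_t,a_t]$ we have $e^{-U_t}=W$. For $|x|>a_t$ and large $n$, \eqref{near} and \eqref{nu} give
\[
U_t(x)-U_s(x)\ge\int_s^tg_u(a_t)\,du\to\iy .
\]
By Lemma \ref{Lpot}(b), $\|Pe^{-U_s}\|_p\le2^{1/p}\|PW\|_p$ for $P\in\PP_n$. Therefore
$\|Pe^{-U_t}\|_p\le(1+o(1))\|PW\|_p$ uniformly in $P\in\PP_n$. As $W\le e^{-U_t}$, Lemma \ref{Lup}
yields $A_n\le(1+o(1))\M_t$.

Further, $|G_t-G_n|\le C\eta^{1/2}\nu_n$ by \eqref{near} and \eqref{LL1}. So \eqref{M} and Lemma
\ref{Lent}(d) show that $\M_t/\M_n\to1$ as $\eta\to0$, uniformly in $n$. Thus
$\limsup A_n/\M_n\le1$.

\emph{Step 2: the lower bound.} Choose a subsequence along which $A_n/\M_n$ tends to its lower
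limit, $\nu_n^{-N-\g}A_n\to A_*$, and $\nu_n^{-N-\g}\M_n\to\M_*>0$. We must prove that
$A_*\ge\M_*$. We first show that if, along a further subsequence, $|x_n|\le a_n$ and
$G_n(x_n)/\nu_n\to\la-i\sa$ with $\sa>0$, then
\begin{equation}\label{claim}
A_*\ge\E(\la-i\sa).
\end{equation}

Let $0<\sa'<\sa$ and $f\in\Sc_{\sa'}\setminus\{0\}$. We apply Lemma \ref{Lpeak} with $\sa'$ in
place of $\sa$, with $\omega_n=\nu_n$ and $r_n=(d_n/\nu_n)^{1/2}$, and with $\ell_n$ the tangent to
the convex function $Q$ at $x_n$. By \eqref{nu}, $R_n\to\iy$ and $r_n/d_n\to0$. So (a) follows from
the second inequality in \eqref{hold}. Conditions (b) and (c) follow from the first one, because
$U_n(x_n)=\ell_n(x_n)$ and $r_nR_n^{-2}\le1/\nu_n$ for large $n$.

By (a), $Q=U_n$ on $[x_n-r_n,x_n+r_n]$. So \eqref{hold} also shows that
$(Q-\ell_n)(x_n+x/\nu_n)\to0$ locally uniformly. Since $\ell_n'/\nu_n\to\la$, the polynomials $S_n$
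of Lemma \ref{Lpeak} satisfy
\[
\nu_n^{-N}(S_n^{(N)}W)(x_n+x/\nu_n)\to(D+\la)^Nf(x)
\]
locally uniformly on $\R$. By Fatou's lemma, $A_*\ge\|(D+\la)^Nf\|_q/\|f\|_p$. Now Lemma
\ref{Lent}(c) gives \eqref{claim}.

Let $x_n\in[-a_n,a_n]$ be points at which the maximum $\M_n$ is attained. We may assume that
$G_n(x_n)/\nu_n\to\la-i\sa$ and $G_n(a_n)/\nu_n=Q'(a_n)/\nu_n\to\la_0$. Then
$\M_*=\E(\la-i\sa)$, and $|\la|\le\la_0$ by convexity. If $\sa>0$, then \eqref{claim} finishes the
proof.

If $\sa=0$, then $\M_*>0$ forces $p=q$, and $\M_*=|\la|^N\le\E(\la_0)$. For $0<\eta\le1/2$, let
$w_\eta$ be a limit point of $G_n(a_{(1-\eta)n})/\nu_n$. By \eqref{near}, $\Im w_\eta<0$, so
$A_*\ge\E(w_\eta)$ by \eqref{claim}. By \eqref{hold} and \eqref{LL1},
$|w_\eta-\la_0|\le C\eta^\kappa$. Letting $\eta\to0$, we get $A_*\ge\E(\la_0)\ge\M_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The first relation follows from Theorem \ref{T3} and Lemma \ref{Lent}(d). By \eqref{bv}, it remains
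to maximize $|G_n|$ on $[0,a_n]$ for $W=W_\al$. In this case \eqref{mrs} gives the stated value of
$a_n$ and $a_s=a_n(s/n)^{1/\al}$. Hence, with $\sqrt{-1}=i$,
\[
G_n(a_nx)=\frac{\al n}{a_n}\int_0^1u^{\al-2}\frac{u\,du}{\sqrt{x^2-u^2}},\qquad0\le x\le1 .
\]
For $0\le v\le w\le1$ let
\[
\Psi_{v,w}(x):=\int_v^w\frac{u\,du}{\sqrt{x^2-u^2}}=\sqrt{x^2-v^2}-\sqrt{x^2-w^2}.
\]
Considering the cases $x<v$, $v\le x\le w$, and $x>w$, we see that
$|\Psi_{v,w}(x)|\le\sqrt{w^2-v^2}$. By Fubini's theorem,
\[
\frac{a_n}{\al n}\,G_n(a_nx)=
\begin{cases}
\Psi_{0,1}(x)+(2-\al)\int_0^1v^{\al-3}\Psi_{0,v}(x)\,dv,&1<\al\le2,\\[1mm]
(\al-2)\int_0^1v^{\al-3}\Psi_{v,1}(x)\,dv,&\al>2 .
\end{cases}
\]
In the first case $\Psi_{0,v}(0)=-iv$, so at $x=0$ all the terms have maximal modulus and the same
argument. The maximum is therefore $|G_n(0)|=\al n/((\al-1)a_n)$. In the second case the same
happens at $x=1$, where $\Psi_{v,1}(1)=\sqrt{1-v^2}$, and the maximum is
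$G_n(a_n)=Q'(a_n)=\al a_n^{\al-1}$. For $\al=2$ both expressions equal $2\sqrt n$.
\end{proof}

\end{document}
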